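\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\title{An effective Nakai--Moishezon theorem for classes of type (1,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{defi}[prop]{Definition}
\newenvironment{prv}{\paragraph{Proof}}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold, or a reduced compact K\"ahler space. Let $\alpha$ be a real $(1,1)$-class such that $\omega\pm\alpha$ are nef.

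We prove that $\alpha+\varepsilon\omega$ is a K\"ahler class as soon as $\alpha$ satisfies the Nakai--Moishezon inequalities on the subvarieties $Z$ of degree at most $C\varepsilon^{-\operatorname{codim}Z}$, where $C$ depends only on $(X,\omega)$. As a function of the codimension, the exponent is optimal. We also give a criterion without error term, in which the K\"ahler property of a given class is decided by finitely many homology classes.
\end{abstract}

The Nakai--Moishezon theorem says that a line bundle $L$ on a projective variety is ample if and only if $L^d.Z>0$ for every subvariety $Z$, where $d=\dim Z$. Campana and Peternell \cite{CP} extended it to real divisors.

Eyssidieux \cite{E} asked whether the same inequalities characterize the K\"ahler classes among all real $(1,1)$-classes of a projective manifold $X$. For surfaces this is a result of Buchdahl \cite{Bu} and Lamari \cite{La}. He proved it in every dimension for the classes in $H^2(\pi_1(X),\R)^{1,1}+NS(X)\otimes\R$ and their limits under deformation. Demailly and P\u aun \cite{DP} then settled the question. They showed more generally that a class $\alpha$ on a compact K\"ahler manifold $(X,\omega)$ is K\"ahler if and only if $\alpha^j.\omega^{d-j}.Z>0$ for all $Z$ and $1\le j\le d$. Their theorem has been extended to singular spaces by Collins and Tosatti \cite{CT2}, by Das, Hacon and P\u aun \cite{DHP}, and in full generality by Vu \cite{Vu}.

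All these criteria involve infinitely many inequalities. Some qualitative finiteness statements are known: the null locus of a nef and big class is analytic \cite{CT1}, and there are related results for the $J$-equation \cite{SS}, \cite{Liu}. The question studied here is quantitative. If a class lies at distance $\varepsilon$ from the K\"ahler cone, up to which degree must one look to find a subvariety that detects it? I do not know of an earlier bound for arbitrary $(1,1)$-classes.

Let $X$ be a reduced compact complex space of dimension $n\ge1$ with a K\"ahler form $\omega$. A \emph{class} is a real Bott--Chern $(1,1)$-class with local potentials; for $X$ smooth, it is an element of $H^{1,1}(X,\R)$. We write $\alpha\le\alpha'$ if $\alpha'-\alpha$ is nef. Every class has a positive multiple $\alpha$ with $-\omega\le\alpha\le\omega$. A \emph{subvariety} is an irreducible closed analytic subset $Z$ of dimension $d\ge1$, possibly equal to $X$. Its degree is $\deg Z=\omega^d.Z$.

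\begin{theo}\label{theo1}
There is a constant $C=C(X,\omega)\ge1$ with the following property. Let $-\omega\le\alpha\le\omega$ and $0<\varepsilon\le1$. Assume that
$$\alpha^j.\omega^{d-j}.Z\ge0\qquad(1\le j\le d)$$
for every $d$ and every $d$-dimensional subvariety $Z$ with
$$\deg Z\le C\,\varepsilon^{-(n-d)}.$$
Then $\alpha+\varepsilon\omega$ is a K\"ahler class.

If $X$ is projective and $\omega$ is the class of a very ample line bundle, it is enough to assume $\alpha^d.Z\ge0$ for these subvarieties.
\end{theo}

The error $\varepsilon\omega$ disappears if the degree bounds are computed from $\alpha$, one dimension at a time. Put
$$\sigma(\alpha,Z)=\sup\{s\in\R:\ (\alpha-s\omega)^j.\omega^{d-j}.Z>0\ \text{ for }1\le j\le d\}.$$
Start from $\varepsilon_{n+1}=1$ and $D_n=C$. For $d=n,\dots,1$, define
$$\varepsilon_d=\min\Big(\varepsilon_{d+1},\inf_{\dim Z=d,\ \deg Z\le D_d}\sigma(\alpha,Z)\Big),\qquad D_{d-1}=\frac{C\,D_d}{\varepsilon_d},$$
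and stop if $\varepsilon_d\le0$. Cycles of bounded degree form a compact family, so each step involves only finitely many homology classes.

\begin{theo}\label{theo2}
For $C=C(X,\omega)$ large enough, a class $\alpha$ with $-\omega\le\alpha\le\omega$ is K\"ahler if and only if $\varepsilon_n,\dots,\varepsilon_1$ are all positive. In that case $\alpha-\frac12\varepsilon_1\omega$ is K\"ahler.
\end{theo}

The exponent in Theorem \ref{theo1} is the best one that depends only on the codimension. This is already so for the classes considered in \cite{E}.

\begin{theo}\label{theo3}
Let $p,m\ge1$. There are a projective manifold $X$ of dimension $p+m+2$, a very ample class $\omega$, a constant $c>0$, positive numbers $\eta_i\to0$ and classes
$$\alpha_i\in H^2(\pi_1(X),\R)^{1,1}+NS(X)\otimes\R,\qquad-\omega\le\alpha_i\le\omega,$$
such that:
\begin{itemize}
\item $\alpha_i+\eta_i\omega$ is not nef;
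\item $\alpha_i^j.\omega^{d-j}.Z>0$ for $1\le j\le d$ and for every subvariety $Z$ except one, $Z_i$;
\item $Z_i$ has codimension $p$, and $\deg Z_i\ge c\,\eta_i^{-pm/(p+m)}$.
\end{itemize}
\end{theo}

Since $pm/(p+m)\to p$ as $m\to\infty$, Theorem \ref{theo1} becomes false if the exponent $p$ is lowered in a single codimension $p$, even when all subvarieties of the other codimensions are tested. I do not determine the best exponent when $n$ is also fixed. For surfaces that problem is tied to the bounded negativity conjecture, see \ref{surf}.

The proof uses the qualitative criterion, which attaches to a class $\beta$ on the boundary of the K\"ahler cone a subvariety $V$ with $\beta^{\dim V}.V=0$. Nothing is known about $\deg V$. Starting from $X$, we construct decreasing subvarieties of controlled degree that contain $V$, until we reach one on which $\beta$ is almost degenerate. They are cut out as centres of log canonical singularities, as in the work of Angehrn--Siu \cite{AS}, Helmke \cite{He} and Kawamata \cite{Ka} on Fujita's conjecture; see \cite{HP} for adjunction in the K\"ahler setting. The main point is that the constants do not depend on the singularities of these subvarieties. This comes from a form of Demailly's gluing of local Bergman kernels \cite{D2} whose loss of positivity depends only on $X$.

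\section{Nef classes and intersection numbers}

\subsection{Numerical criteria}

\paragraph{}
We denote a K\"ahler form and its class by the same letter, and normalize $dd^c$ so that $dd^c\log|z|^2=[z=0]$. A class $\beta$ is nef if $\beta+t\omega$ is K\"ahler for all $t>0$. Resolutions $\nu:Z'\to Z$ of subvarieties are taken projective over $Z$, so that $Z'$ is a compact K\"ahler manifold. A class is \emph{big on $Z$} if its pull-back to $Z'$ contains a K\"ahler current. We use the following two results.

\begin{prop}[\cite{DP} for manifolds, \cite{Vu} in general]\label{dp}
If $\beta$ is nef and not K\"ahler, there is a subvariety $V$ with $\beta^{\dim V}.V=0$.
\end{prop}

Indeed, these papers show that the K\"ahler cone is a connected component of the set of classes with positive top self-intersection on all subvarieties. If there were no such $V$, this set would contain the whole ray $\beta+t\omega$, $t\ge0$.

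\begin{prop}[Popovici \cite{Po}]\label{pop}
Let $\beta,\beta'$ be nef classes on a compact K\"ahler manifold of dimension $d$. If $\beta^d>d\,\beta^{d-1}.\beta'$, then $\beta-\beta'$ is big.
\end{prop}

By the binomial formula, the set of $s$ in the definition of $\sigma(\alpha,Z)$ is the open half-line $]-\infty,\sigma(\alpha,Z)[$. For the same reason, $\sigma(\alpha,Z)\ge0$ if all the numbers $\alpha^j.\omega^{d-j}.Z$ are nonnegative. Clearly $\sigma(\alpha+t\omega,Z)=\sigma(\alpha,Z)+t$.

\begin{lem}\label{big}
Let $\beta$ be nef, $\lambda>0$ and $d=\dim Z$. If $\sigma(\beta,Z)>d\lambda$, then $\beta-\lambda\omega$ is big on $Z$.
\end{lem}

\begin{prv}
Put $s=d\lambda$ and $\gamma=\beta-s\omega$. Then
$$\beta^d.Z-s\,\beta^{d-1}.\omega.Z=\gamma.(\gamma+s\omega)^{d-1}.Z>0,$$
because every $\gamma^j.\omega^{d-j}.Z$ is positive. Apply Proposition \ref{pop} on a resolution of $Z$.
\end{prv}

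\subsection{Classes dominating a coherent ideal}

\paragraph{}
From here to the end of \ref{smooth}, $X$ is a connected compact K\"ahler manifold.

Let $Z\subset X$ be a subvariety of dimension $d$ and $\cJ\subset\cO_Z$ a nonzero coherent ideal, with zero set $V(\cJ)$. A class $\Xi$ on $X$ \emph{dominates} $\cJ$ if there is a resolution $\nu:Z'\to Z$ with $\cJ\cO_{Z'}=\cO_{Z'}(-G)$ such that $\nu^*\Xi-G$ is nef. Every class $\Xi'\ge\Xi$ then dominates $\cJ$.

The first lemma is a standard form of B\'ezout's inequality; compare the self-intersection inequalities of \cite{D2}.

\begin{lem}\label{bezout}
Suppose that $M\omega$ dominates $\cJ$, with $M>0$. Let $W$ be an irreducible component of $V(\cJ)$ of dimension $e\ge1$. Then $\deg W\le M^{d-e}\deg Z$.
\end{lem}

\begin{prv}
Put $q=d-e$ and $P=M\omega-G$, omitting $\nu^*$. The map $\nu$ factors through the normalized blow-up of $\cJ$. Some component of the exceptional divisor of this blow-up maps onto $W$. Its strict transform $G_1$ is a component of $G$. Since $P$ and $\omega$ are nef,
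\begin{align*}
M^q\deg Z&\ge\big((M\omega)^q-P^q\big).\omega^e=\sum_{i=0}^{q-1}G.(M\omega)^i.P^{q-1-i}.\omega^e\\
&\ge G_1.P^{q-1}.\omega^e.
\end{align*}
The last number is $\deg W$ times the degree of $(-G)^{q-1}$ on a general fibre of $G_1\to W$. This degree is a positive integer, because $-G$ comes from a relatively ample line bundle on the normalized blow-up.
\end{prv}

\begin{lem}\label{obstr}
Let $\beta$ be nef, and let $V\subset Z$ be a subvariety of dimension $v$ with $\beta^v.V=0$. If $k\beta-\omega$ dominates $\cJ$ for some $k>0$, then $V\subset V(\cJ)$.
\end{lem}

\begin{prv}
Suppose not. Choose a subvariety $V'\subset Z'$ with $\nu(V')=V$. It is not contained in $\Supp G$. Let $\kappa$ be a K\"ahler class on $Z'$, and put $f=\dim V'-v$ and $\beta_t=\beta+t\omega$ for $t>0$. Then
$$0\le(k\beta-\omega-G).\beta_t^{v-1}.\kappa^f.V'\le c\,(k\beta-\omega).\beta_t^{v-1}.V,$$
where $c>0$ is the volume of a general fibre of $V'\to V$. So the polynomial $R(t)=\beta_t^v.V$ satisfies $0<R'(t)\le kvR(t)$. But $R$ has nonnegative coefficients and $R(0)=0$, whence $R(t)\le tR'(t)$. This is a contradiction for $t<1/(kv)$.
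\end{prv}

\section{$L^2$ estimates on a model of a subvariety}

\subsection{Models}

\paragraph{}
The following notion is a variant of Ambro's quasi-log structures \cite{Am}. The divisor $B$ need not be effective. Sections of $\cO_Y(-\fl B)$ are viewed as meromorphic functions whose divisor is at least $\fl B$.

\begin{defi}
Let $Z\subset X$ be a subvariety and $\Theta$ a class on $X$. A \emph{model of $Z$ in the class $\Theta$} is a triple $(Y,B,g)$, where $Y$ is a connected compact K\"ahler manifold, $g:Y\to X$ is a holomorphic map with image $Z$, and $B=\sum b_iB_i$ is a real divisor with simple normal crossing support, such that:
\begin{itemize}
\item[(a)] $g^*\Theta-K_Y-B$ is a K\"ahler class;
\item[(b)] every local section of $g_*\cO_Y(-\fl B)$ has the form $f\circ g$, with $f$ a local section of $\cO_Z$;
\item[(c)] $g(B_i)\ne Z$ whenever $b_i\ge1$.
\end{itemize}
\end{defi}

By (b) and Grauert's theorem, $\cJ(B)=g_*\cO_Y(-\fl B)$ is a coherent ideal of $\cO_Z$. It consists of the $f$ such that $f\circ g$ vanishes to order at least $\fl{b_i}$ along each $B_i$ with $b_i\ge1$. Therefore
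\begin{equation}\label{zero}
V(\cJ(B))=\bigcup_{b_i\ge1}g(B_i),
\end{equation}
and $\cJ(B)\ne0$ by (c). A model in the class $\Theta$ is also a model in every class $\Theta'\ge\Theta$.

Fix a smooth form $\theta$ in $\Theta$ and a K\"ahler form $\kappa$ in $g^*\Theta-K_Y-B$. By the $dd^c$-lemma there is a measure $\mu$ on $Y$ which, in local coordinates with $B_i=\{w_i=0\}$, is Lebesgue measure multiplied by
$$e^{-\psi}\prod|w_i|^{-2b_i},\qquad\psi\text{ smooth},\qquad dd^c\psi+g^*\theta=\kappa.$$

Let $U\subset X$ be a coordinate ball, and $\varphi$ a quasi-psh function on $U$, smooth outside at most one point, with $dd^c\varphi\ge\theta$. Put $L=-K_Y-\fl B$. The integral $\int|F|^2e^{-\varphi\circ g}\mu$ is the squared $L^2$ norm of a section $F$ of $K_Y+L=\cO_Y(-\fl B)$, for a singular metric on $L$ over $g^{-1}(U)$. The curvature of this metric is
\begin{equation}\label{curv}
\kappa+[B-\fl B]+g^*(dd^c\varphi-\theta).
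\end{equation}
The manifold $g^{-1}(U)$ is K\"ahler and weakly pseudoconvex. On such a manifold we have the two classical facts below (\cite{D1}; \cite{D3}, \S5).
\begin{itemize}
\item Suppose the curvature of $L$ is at least a K\"ahler form $\kappa'$. Then every $\bar\partial$-closed $L^2$ form $w$ of type $(0,1)$ with values in $K_Y+L$ is $\bar\partial v$, where $\|v\|$ is at most an absolute constant times $\|w\|_{\kappa'}$.
\item Under the same hypothesis, $K_Y+L$ twisted by the multiplier ideal has no higher cohomology (Nadel's theorem).
\end{itemize}
For smooth $\varphi$ the multiplier ideal is trivial. Hence
\begin{equation}\label{van}
H^1\big(g^{-1}(U),\cO_Y(-\fl B)\big)=0.
\end{equation}

\subsection{Gluing the local Bergman kernels}

\paragraph{}
For divisor classes on a projective manifold, the next statement is of the kind given by vanishing theorems and Castelnuovo--Mumford regularity. For arbitrary classes we follow the method of \cite{D2}.

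\begin{prop}\label{reg}
There is a constant $A=A(X,\omega)>0$ such that, for every subvariety $Z$, every class $\Theta$ and every model $(Y,B,g)$ of $Z$ in the class $\Theta$, the class $\Theta+A\omega$ dominates $\cJ(B)$.
\end{prop}

\begin{prv}
Fix finitely many coordinate balls $\{|z^j|<5\}$ in $X$. Write $U_j(t)=\{|z^j|<t\}$ and $U_j=U_j(4)$, and assume that the $U_j(1)$ cover $X$. Choose $r>0$ such that, for all $j,k$ and all $x\in U_j(3)\cap U_k(3)$, the ball $\{|z^k-z^k(x)|<2r\}$ lies in $U_j\cap U_k$. The constants $c_1,c_2,c_3$ below depend only on these choices.

Write $\theta=dd^c\rho_j$ on $U_j(5)$. Let $H_j$ be the space of $f\in\cO_Z(Z\cap U_j)$ such that
$$\|f\|_j^2=\int_{g^{-1}(U_j)}|f\circ g|^2e^{-\rho_j\circ g}\mu<\infty.$$
Local integrability of $|f\circ g|^2\mu$ means exactly that $f$ is a section of $\cJ=\cJ(B)$. On $Z\cap U_j$, put
$$u_j=\log\sup_{\|f\|_j\le1}|f|^2-\rho_j.$$

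Let $\nu:Z'\to Z$ be a resolution with $\cJ\cO_{Z'}=\cO_{Z'}(-G)$, and let $s$ be a local equation of $G$. The functions $f\circ g$ with $\|f\|_j\le1$ are locally uniformly bounded outside $\Supp B$, hence everywhere by the maximum principle. As $g$ is proper, the unit ball of $H_j$ is locally uniformly bounded on $Z\cap U_j$. The holomorphic functions $(f\circ\nu)/s$ therefore form a normal family. They have no common zero, since Cartan's theorem A on $U_j(5)$ shows that $H_j$ generates $\cJ$ on $Z\cap U_j$. It follows that
\begin{equation}\label{cont}
(u_j+\rho_j)\circ\nu-\log|s|^2\quad\text{is continuous and psh.}
\end{equation}

We claim that
\begin{equation}\label{comp}
u_j\le u_k+c_3\quad\text{on }Z\cap U_j(3)\cap U_k(3).
\end{equation}
By (\ref{cont}) it suffices to check this on a dense subset. So let $x=g(y)$ be a smooth point of $Z$ in $U_j(3)\cap U_k(3)$, where $y\notin\Supp B$ and $g:Y\to Z$ is a submersion at $y$.

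Let $\|f\|_j\le1$. On the ball $\Delta=\{|z^k-z^k(x)|<2r\}$ we have $\rho_k-\rho_j=2\operatorname{Re}h$ with $h$ holomorphic. The function $f_1=fe^h$ satisfies $|f_1|^2e^{-\rho_k}=|f|^2e^{-\rho_j}$. Let $0\le\chi\le1$ have compact support in $\Delta$, be equal to $1$ on the concentric ball of radius $r$, and have gradient at most $2/r$. Use the weight
$$\varphi=\rho_k+|z^k|^2+n\log|z^k-z^k(x)|^2$$
on $U_k$. By (\ref{curv}) the curvature is at least $\kappa'=\kappa+g^*dd^c|z^k|^2$. Since $\kappa'\ge g^*dd^c|z^k|^2$, the $\kappa'$-norm of $\bar\partial(\chi\circ g)$ is bounded in terms of $r$ alone. Moreover $|z^k-z^k(x)|\ge r$ on the support of $\bar\partial\chi$. We can thus solve $\bar\partial v=\bar\partial\big((\chi f_1)\circ g\big)$ on $g^{-1}(U_k)$, with values in $\cO_Y(-\fl B)$ and with
$$\int|v|^2e^{-\varphi\circ g}\mu\le c_1.$$
By (b), the holomorphic section $(\chi f_1)\circ g-v$ is $f_2\circ g$ for some $f_2\in H_k$, and $\|f_2\|_k^2\le c_2$. Near $y$ we have $v=(f_1-f_2)\circ g$. The measure $e^{-\varphi\circ g}\mu$ is not integrable near $y$, because $g^{-1}(x)$ is smooth there of codimension $\dim Z\le n$. Hence $f_2(x)=f_1(x)$. This proves (\ref{comp}), with $c_3=\max(1,\log c_2)$.

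Now define on $Z$
$$u(x)=\max\{u_j(x)-c_3|z^j(x)|^2:\ x\in U_j(3)\}.$$
By (\ref{comp}), a term with $|z^j(x)|\ge2$ does not exceed a term with $|z^k(x)|<1$. So $u$ is locally the maximum of a fixed finite set of the functions $u_j-c_3|z^j|^2$. Choose $A$ such that $c_3\,dd^c|z^j|^2\le A\omega$ as forms on $U_j(3)$, for all $j$. By (\ref{cont}),
$$\nu^*(\theta+A\omega)+dd^c(u\circ\nu)-[G]$$
is a positive current with continuous local potentials. Its class is nef by Richberg's regularization theorem \cite{R}.
\end{prv}

\section{Cutting down a subvariety}

\paragraph{}
Fix $a>0$ such that $a\omega-K_X$ is K\"ahler, and let $A$ be the constant of Proposition \ref{reg}. Let $\beta$ be a class with $0\le\beta\le2\omega$, and $V$ a subvariety with $\beta^{\dim V}.V=0$.

\begin{defi}
A model $(Y,B,g)$ of a subvariety $Z\supset V$ is \emph{admissible} if $V\not\subset V(\cJ(B))$. By (\ref{zero}), this means that $b_i<1$ whenever $g(B_i)\supset V$.
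\end{defi}

For instance, $(X,0,\mathrm{id})$ is an admissible model of $X$ in the class $a\omega$.

\begin{prop}\label{cut}
Let $Z\supset V$ have an admissible model in the class $b\beta+a\omega$, with $b\ge0$. Suppose that $\beta-\lambda\omega$ is big on $Z$ for some $\lambda>0$, and put $k=(a+A+1)/\lambda$.

Then there is a subvariety $W$, with $V\subset W\subsetneq Z$, which has an admissible model in the class $(b+k)\beta+a\omega$ and satisfies
$$\deg W\le(2b+2k+a+A)^{\dim Z-\dim W}\deg Z.$$
\end{prop}

\begin{prv}
Let $(Y,B,g)$ be the given model and $\Theta=b\beta+a\omega$. By Demailly's regularization theorem \cite{D2}, a big class contains a K\"ahler current with analytic singularities. So on a suitable resolution $Z'$ of $Z$, the class $\beta-\lambda\omega$ is the sum of a nef class and an effective real divisor. By Hironaka's theorem there is a composition $\pi:Y'\to Y$ of blow-ups with smooth centres such that $g'=g\circ\pi$ factors through $Z'$. Thus
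$$g'^*(\beta-\lambda\omega)=N+F,$$
with $N$ nef, $F$ effective and $g'(\Supp F)\ne Z$. Define $B'$ by $K_{Y'}+B'=\pi^*(K_Y+B)$ and $\pi_*B'=B$. We may assume that $B'$, $F$ and the exceptional locus of $\pi$ lie in one simple normal crossing divisor.

A component of $B'$ with coefficient at least $1$ is mapped by $\pi$ into a component of $B$ with coefficient at least $1$ (\cite{KM}, Corollary 2.31). So its image in $X$ does not contain $V$.

There are arbitrarily small effective $\pi$-exceptional real divisors $G_0$ such that $\pi^*(g^*\Theta-K_Y-B)-G_0$ is K\"ahler. Take one, and add to it small general positive multiples of the components of $F$. For $t\ge0$, put
$$\Delta_t=B'+G_0+tF,\qquad\Theta_t=\Theta+t(\beta-\lambda\omega).$$
We take $G_0$ so small that the components of $B'$ with coefficient less than $1$, including coefficient $0$, keep a coefficient less than $1$ in $\Delta_0$.

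Then $(Y',\Delta_t,g')$ is a model of $Z$ in the class $\Theta_t$. Condition (a) holds because $N$ is nef. Condition (b) holds because $\Delta_t\ge B'$ and
\begin{equation}\label{incl}
g'_*\cO_{Y'}(-\fl{B'})\subset g_*\cO_Y(-\fl B)\subset\cO_Z.
\end{equation}
Condition (c) holds because no component of $F$ maps onto $Z$.

This model is admissible for $t=0$. It is not admissible for $t=k$. Indeed $\Theta_k+A\omega=(b+k)\beta-\omega$ dominates $\cJ(\Delta_k)$ by Proposition \ref{reg}, and Lemma \ref{obstr} applies.

Let $t\in\,]0,k]$ be the first value at which admissibility fails. Consider the components of $\Delta_t$ whose image contains $V$. By the general choice of $G_0$, exactly one of them, $S$, has coefficient $1$, and the others have coefficient less than $1$. The divisor $S$ is a component of $F$, so $W=g'(S)$ satisfies $V\subset W\subsetneq Z$. By (\ref{zero}), $W$ is an irreducible component of $V(\cJ(\Delta_t))$, since the other sets in that union do not contain $V$. Finally
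$$\Theta_t+A\omega\le(2b+2k+a+A)\,\omega.$$
Proposition \ref{reg} and Lemma \ref{bezout} give the bound on $\deg W$.

Put $B_S=(\Delta_t-S)|_S$. It remains to show that $(S,B_S,g'|_S)$ is an admissible model of $W$ in the class $\Theta_t$, which is at most $(b+k)\beta+a\omega$.

Condition (a) follows from the adjunction formula. A component of $B_S$ with coefficient at least $1$ lies in a component of $\Delta_t-S$ with coefficient at least $1$, so its image does not contain $V$. This gives (c) and admissibility. For (b), consider the exact sequence
$$0\to\cO_{Y'}(-\fl{\Delta_t})\to\cO_{Y'}(-\fl{\Delta_t-S})\to\cO_S(-\fl{B_S})\to0,$$
whose last map is restriction of meromorphic functions. By (\ref{van}), a section of the third sheaf over the preimage of a ball lifts to the second. The coefficient of $S$ in $B'$ is less than $1$, so $\fl{\Delta_t-S}\ge\fl{B'}$. By (\ref{incl}) the lift is $f\circ g'$, with $f$ holomorphic on $Z$. The given section is therefore $f|_W\circ g'|_S$.
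\end{prv}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}}

\paragraph{}
Both theorems follow from the next statement.

\begin{prop}\label{main}
Let $(X,\omega)$ be a reduced compact K\"ahler space of dimension $n$. There is a constant $C_0\ge1$ with the following property. Let $0\le\beta\le2\omega$, let $V$ be a subvariety with $\beta^{\dim V}.V=0$, and let $1\ge\lambda_n\ge\dots\ge\lambda_1>0$. Then there is a subvariety $Z\supset V$, of some dimension $d$, such that $\beta-\lambda_d\omega$ is not big on $Z$ and
\begin{equation}\label{bound}
\deg Z\le C_0\prod_{e=d+1}^n\frac{C_0}{\lambda_e}.
\end{equation}
\end{prop}

\subsection{Case where $X$ is smooth and connected}\label{smooth}

\paragraph{}
Take $C_0=\max\big(\deg X,(2n+1)(a+A+1)\big)$. We construct subvarieties $Z\supset V$ that satisfy (\ref{bound}) and have an admissible model in a class $b\beta+a\omega$ with
$$0\le b\le(n-d)(a+A+1)/\lambda_d,\qquad d=\dim Z.$$
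Start with $Z=X$ and $b=0$. If $\beta-\lambda_d\omega$ is not big on $Z$, we are done. Otherwise apply Proposition \ref{cut} with $\lambda=\lambda_d$. We have
$$b+k\le(n-d+1)(a+A+1)/\lambda_d,\qquad 2b+2k+a+A\le C_0/\lambda_d.$$
Since $\lambda_e\le\lambda_d$ for $e\le d$, the subvariety $W$ again satisfies both conditions. The dimension drops at each step and $V$ is always contained, so the process stops.

\subsection{Case where $X$ is arbitrary}

\paragraph{}
Consider the finitely many positive-dimensional irreducible components of $X$, $\Sing X$, $\Sing\Sing X,\dots$ For each such component $X_1$, fix a resolution $\pi:X'\to X_1$ by blow-ups with centres over $\Sing X_1$. Fix also a K\"ahler class $\omega'=\pi^*\omega-F$, with $F$ effective and supported over $\Sing X_1$, and a number $c\ge1$ with $\pi^*\omega\le c\,\omega'$.

One of these components satisfies $V\subset X_1$ and $V\not\subset\Sing X_1$. Apply \ref{smooth} to $(X',\omega')$, the class $\pi^*\beta/c$, the strict transform of $V$ and the numbers $\lambda_e/c$. We obtain a subvariety $Z'$ of dimension $d$ which does not lie over $\Sing X_1$. It is bimeromorphic to $Z=\pi(Z')\supset V$, and $\deg Z\le c^n\,\omega'^d.Z'$. The class
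$$\pi^*\beta-\lambda_d\omega'=\pi^*(\beta-\lambda_d\omega)+\lambda_dF$$
is not big on $Z'$, and $Z'\not\subset\Supp F$. Hence $\beta-\lambda_d\omega$ is not big on $Z$. Enlarging $C_0$ to cover the finitely many $X_1$ proves Proposition \ref{main}.

\subsection{End of the proof}

\paragraph{}
Take any $C\ge(4nC_0)^n$. Let $-\omega\le\alpha\le\omega$, and let $\tau\in[-1,1]$ be the largest number such that $\beta=\alpha-\tau\omega$ is nef. Then $0\le\beta\le2\omega$ and $\beta$ is not K\"ahler. Proposition \ref{dp} provides $V$, so Proposition \ref{main} applies to $\beta$.

For Theorem \ref{theo1}, suppose that $\alpha+\varepsilon\omega$ is not K\"ahler, that is, $\tau\le-\varepsilon$. Take $\lambda_e=\varepsilon/(2n)$ for all $e$. The subvariety $Z$ of Proposition \ref{main} has degree at most $C\varepsilon^{-(n-d)}$. So $\sigma(\alpha,Z)\ge0$, and
$$\sigma(\beta,Z)=\sigma(\alpha,Z)-\tau\ge\varepsilon>d\lambda_d.$$
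By Lemma \ref{big}, $\beta-\lambda_d\omega$ is big on $Z$, a contradiction.

If $\omega$ is very ample, then $\alpha^j.\omega^{d-j}.Z=\alpha^j.W$, where $W$ is the section of $Z$ by $d-j$ general hyperplanes. This subvariety has dimension $j$ and degree $\deg Z\le C\varepsilon^{-(n-j)}$. The last assertion of Theorem \ref{theo1} follows.

For Theorem \ref{theo2}, note first that $\sigma(\alpha,Z)\ge\tau$ for all $Z$. So if $\alpha$ is K\"ahler, all the $\varepsilon_d$ are at least $\tau>0$. Conversely, suppose that they are all positive and that $\tau\le\varepsilon_1/2$. Take $\lambda_e=\varepsilon_e/(4n)$. The subvariety $Z$ of Proposition \ref{main} has degree at most $D_d$. So
$$\sigma(\beta,Z)\ge\varepsilon_d-\varepsilon_1/2\ge\varepsilon_d/2>d\lambda_d,$$
and Lemma \ref{big} again gives a contradiction. Hence $\tau>\varepsilon_1/2$, which proves Theorem \ref{theo2}.

\paragraph{}
For integral classes, the bounds $D_d$ can be estimated in advance.

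\begin{coro}
Let $H$ be a very ample line bundle on a projective manifold $X$ of dimension $n$. There is a constant $C'$ with the following property. If $L$ is a line bundle and $MH\pm L$ are nef, with $M\ge1$, then $L$ is ample if and only if $L^{\dim Z}.Z>0$ for every subvariety $Z$ with
$$\deg Z\le C'M^{(n-1)2^{n-1}}.$$
\end{coro}

\begin{prv}
Only sufficiency needs proof. Take $\omega=H$ and $\alpha=L/M$. Expanding in the nef classes $\omega\pm\alpha$ gives $|\alpha^j.\omega^{d-j}.Z|\le\deg Z$. If $Z$ is within the stated bound, its linear sections give $\alpha^j.\omega^{d-j}.Z\ge M^{-d}$, by integrality. Hence $\sigma(\alpha,Z)\ge(2M)^{-d}/\deg Z$.

We also have $\varepsilon_{d+1}\ge1/D_d$. So, as long as $D_d$ is within the bound,
$$\varepsilon_d\ge(2M)^{-d}/D_d,\qquad D_{d-1}\le C(2M)^dD_d^2.$$
By descending induction $D_d\le C_dM^{e_d}$, where $C_d$ depends only on $(X,H)$, $e_n=0$ and $e_{d-1}=2e_d+d$. Since $e_1=(n-1)2^{n-1}$, we take $C'=\max C_d$ and apply Theorem \ref{theo2}.
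\end{prv}

\section{Proof of Theorem \ref{theo3}}

\subsection{A class that fails on exactly one subvariety}

\paragraph{}
Let $E$ be an elliptic curve without complex multiplication, and $\ell$ a very ample line bundle on $E$. Put $P=E^p$, $Q=E^m$, $T=E^2$ and $n=p+m+2$. Let $h'$, $h$, $H$ be the exterior products of copies of $\ell$ on $P$, $Q$, $T$. We use the same letters for their pull-backs.

Choose an integer $N\ge2$, put $K=N^m$, and define $v>0$ by
\begin{equation}\label{vol}
\binom{m+2}{2}2^m\,v\,(h^m)_Q\,(H^2)_T=\frac K2.
\end{equation}
We take $N$ so large that $v\ge2N^{m-1}$.

Fix a set $R\subset E$ of $N$ torsion points, and let $q_1,\dots,q_K$ be the points of $R^m\subset Q$. Choose distinct torsion points $t_1,\dots,t_K$ of $T$, and put $x_i=(0,q_i,t_i)$. Let $X$ be the blow-up of $P\times Q\times T$ at $x_1,\dots,x_K$, and $F$ the sum of the exceptional divisors. The blow-down is a classifying map for $\pi_1(X)$, so every class on $X$ lies in $H^2(\pi_1(X),\R)^{1,1}+NS(X)\otimes\R$.

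For a $d$-dimensional subvariety $Z$ of $P\times Q\times T$, write $\tilde Z$ for its strict transform and $\mult Z=\sum_i\mult_{x_i}Z$. For classes $L_1,\dots,L_d$ on the torus,
\begin{equation}\label{mult}
(L_1-F)\cdots(L_d-F).\tilde Z=L_1\cdots L_d.Z-\mult Z.
\end{equation}

\begin{lem}\label{nef}
Put $\Lambda_1=h'+h+KH$ and $\Lambda_2=h'+Nh+H$. Then $\Lambda_1-F$ and $\Lambda_2-F$ are nef.
\end{lem}

\begin{prv}
We show that the ideal of $\{x_1,\dots,x_K\}$, twisted by $\Lambda_1$ or $\Lambda_2$, is globally generated at every point $z=(z',q,t)$.

For $\Lambda_1$, choose $i$ such that $t\ne t_l$ for all $l\ne i$. There is a section of $(K-1)H$ that vanishes at these $t_l$ and not at $t$.

For $\Lambda_2$, choose $i$ such that every coordinate of $q$ that lies in $R$ equals the corresponding coordinate of $q_i$. A product of $N-1$ sections of $\ell$ on each factor gives a section of $(N-1)h$ that vanishes at all $q_l$ with $l\ne i$, and not at $q$.

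In both cases, multiply this section by the sections of the very ample bundle $h'+h+H$ that vanish at $x_i$. The products vanish at all the $x_l$ and generate the ideal at $z$.
\end{prv}

\begin{prop}\label{one}
Let $Z_*=\{0\}\times Q\times T$. There is a class $\alpha_*$ on $X$ whose top self-intersection is negative on $\tilde Z_*$ and positive on every other subvariety.
\end{prop}

\begin{prv}
The surface $T$ has Picard number $3$, while $h^{1,1}(T)=4$. The orthogonal complement of $NS(T)$ in $H^{1,1}(T,\R)$ is therefore a negative definite line. For $y>\sqrt v$, choose $\xi$ in this line with $\xi^2=(v-y^2)H^2$, and put $L_T=yH+\xi$. Then $L_T^2=vH^2>0$ and $L_T.H>0$, so $L_T$ is a K\"ahler class on the torus $T$. It has the same degree as $yH$ on every algebraic $1$-cycle. We take
$$\alpha_*=L-F,\qquad L=y'h'+L_0,\qquad L_0=h'+2h+L_T,$$
where first $y$ and then $y'$ will be chosen large.

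On each exceptional divisor $\alpha_*$ is the hyperplane class, so only strict transforms need to be considered. By (\ref{vol}) and (\ref{mult}),
$$\alpha_*^{m+2}.\tilde Z_*=K/2-K<0.$$
We must show that $L^d.Z>\mult Z$ for $Z\ne Z_*$.

Suppose first that $Z\subsetneq Z_*$, so that $d\le m+1$. Put $a_j=h^{d-j}.H^j.Z$ for $j=0,1,2$, with $a_2=0$ if $d=1$. These numbers are nonnegative and not all zero. They satisfy the Khovanskii--Teissier inequality $a_1^2\ge a_0a_2$ (\cite{Laz}, \S1.6). The direct image of $h^{d-1}.Z$ in $T$ is an algebraic $1$-cycle, so
\begin{align*}
L^d.Z&=2^da_0+d\,2^{d-1}y\,a_1+\tbinom d2\,2^{d-2}v\,a_2,\\
\Lambda_1^d.Z&=a_0+dKa_1+\tbinom d2K^2a_2,\\
\Lambda_2^d.Z&=N^da_0+dN^{d-1}a_1+\tbinom d2N^{d-2}a_2.
\end{align*}
Since $v\ge2N^{m-1}\ge N^{d-2}+1$, there is a constant $c_0>0$, depending only on $N$ and $m$, such that
\begin{align*}
L^d.Z-\Lambda_1^d.Z&\ge a_0+(y-c_0)a_1-c_0a_2,\\
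L^d.Z-\Lambda_2^d.Z&\ge a_2+(y-c_0)a_1-c_0a_0.
\end{align*}
Fix $y>\max(2c_0,\sqrt v)$. If both right-hand sides were nonpositive, we would have
$$(y-c_0)a_1\le c_0\min(a_0,a_2)\le c_0a_1.$$
This forces $a_1=0$ and $\min(a_0,a_2)=0$. The same two inequalities then give $a_0=a_2=0$, which is impossible. So $L^d.Z$ exceeds one of $\Lambda_1^d.Z$ and $\Lambda_2^d.Z$. Both are at least $\mult Z$, by Lemma \ref{nef} and (\ref{mult}).

Suppose now that $Z\not\subset Z_*$. There is a divisor in $|h'|$ that contains $Z_*$ and not $Z$. So $h'-F$ is represented by an effective divisor that does not contain $\tilde Z$. Intersecting with $(\Lambda_1-F)^{d-1}.\tilde Z$ gives $\mult Z\le h'.\Lambda_1^{d-1}.Z$. Choose $0<\delta\le1$ with $\delta\Lambda_1\le L_0$, and put $y'=\delta^{-n}$. Then
$$L^d.Z\ge L_0^d.Z+y'\,h'.L_0^{d-1}.Z>h'.\Lambda_1^{d-1}.Z\ge\mult Z.$$
\end{prv}

\subsection{End of the proof of Theorem \ref{theo3}}

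\paragraph{}
The group $SL_{p+m}(\mathbb Z)$ acts on $P\times Q=E^{p+m}$; let it act trivially on $T$. A subgroup $\Gamma$ of finite index fixes the torsion points $x_1,\dots,x_K$, and hence acts on $X$. Put
$$\delta_s=\operatorname{diag}(s^{-m}I_p,\ s^pI_m),\qquad w=e_{p+1}\wedge\dots\wedge e_{p+m}.$$
Let $U$ be a compact neighbourhood of the identity in $SL_{p+m}(\R)$ such that the $w$-coordinate of $u\,w$ is at least $1/2$ for all $u\in U$.

The space $SL_{p+m}(\R)/\Gamma$ has a finite invariant measure. By Poincar\'e recurrence there are $s_i\to\infty$ and $u_i,u_i'\in U$ such that $\gamma_i=u_i'^{-1}\delta_{s_i}u_i$ lies in $\Gamma$. Below, $c_1,c_2,\dots$ are positive constants independent of $i$. We have
$$\|\gamma_i\|\le c_1s_i^p,\qquad\|\gamma_i^{-1}\|\le c_1s_i^m,\qquad\|\gamma_iw\|\ge c_1^{-1}s_i^{pm}.$$

Fix a very ample class $\omega$ on $X$. An element $\gamma\in\Gamma$ fixes the exceptional classes, and acts on $H^{1,1}(X,\R)$ with norm $O(\|\gamma\|^2)$. So $\gamma_i^*\omega\le c_2s_i^{2p}\omega$. Likewise, for $c_3$ small, the classes
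$$\alpha_i=c_3s_i^{-2m}(\gamma_i^{-1})^*\alpha_*$$
satisfy $-\omega\le\alpha_i\le\omega$.

Since $\alpha_*$ is not nef, neither is $\alpha_*+c_4\omega$ for $c_4$ small. Put $\eta_i=c_2^{-1}c_3c_4\,s_i^{-2(p+m)}$. Then
$$\gamma_i^*(\alpha_i+\eta_i\omega)\le c_3s_i^{-2m}(\alpha_*+c_4\omega),$$
so $\alpha_i+\eta_i\omega$ is not nef.

By Proposition \ref{one}, $\alpha_i$ has positive top self-intersection on every subvariety except $Z_i=\gamma_i(\tilde Z_*)$, which has codimension $p$. If $Z\ne Z_i$, its general linear sections also differ from $Z_i$. Hence all the numbers $\alpha_i^j.\omega^{d-j}.Z$ are positive.

Finally, $\omega$ is at least a positive multiple of $h'+h+H$. The degree of the abelian subvariety $\gamma_i(\{0\}\times Q)$ for $h'+h$ is a constant times the Gram determinant of $\gamma_ie_{p+1},\dots,\gamma_ie_{p+m}$, which is $\|\gamma_iw\|^2$. Therefore
$$\deg Z_i\ge c_5s_i^{2pm}=c\,\eta_i^{-pm/(p+m)}.$$
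This proves Theorem \ref{theo3}.

\subsection{The exponent in a fixed dimension}\label{surf}

\paragraph{}
Suppose that Theorem \ref{theo1} holds on a smooth projective surface with the bound $C\varepsilon^{-e}$ for curves, where $e>0$. Let $Z$ be a curve of degree $D$ with $Z^2=-b<0$. The class $Z+\frac b{2D}\omega$ has positive square, and it is positive on $\omega$ and on all other curves. On the other hand $Z+\frac bD\omega$ has degree zero on $Z$. Dividing by a constant times $D$, we obtain a normalized class with $\varepsilon$ comparable to $b/D^2$, which only $Z$ can detect. Hence
$$-Z^2=O(D^{2-1/e}).$$
For $e=1$ this is the bound given by the adjunction formula. Any $e<1$ would make it sublinear, and $e=1/2$ would imply the bounded negativity conjecture for that surface.

\begin{thebibliography}{99}

\bibitem{Am} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. 240 (2003).

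\bibitem{AS} U. Angehrn, Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995).

\bibitem{Bu} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).

\bibitem{CP} F. Campana, T. Peternell, \emph{Algebraicity of the ample cone of projective varieties}, J. reine angew. Math. 407 (1990).

\bibitem{CT1} T. Collins, V. Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. 202 (2015).

\bibitem{CT2} T. Collins, V. Tosatti, \emph{A singular Demailly--P\u aun theorem}, arXiv:1508.05668.

\bibitem{DHP} O. Das, C. Hacon, M. P\u aun, \emph{On the 4-dimensional minimal model program for K\"ahler varieties}, Adv. Math. 443 (2024).

\bibitem{D1} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

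\bibitem{D2} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem{D3} J.-P. Demailly, \emph{$L^2$ vanishing theorems for positive line bundles and adjunction theory}, arXiv:alg-geom/9410022.

\bibitem{DP} J.-P. Demailly, M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem{E} P. Eyssidieux, \emph{Un th\'eor\`eme de Nakai--Moishezon pour certaines classes de type (1,1)}, arXiv:math/9811065.

\bibitem{HP} C. Hacon, M. P\u aun, \emph{On the canonical bundle formula and adjunction for generalized K\"ahler pairs}, preprint (2024).

\bibitem{He} S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. 88 (1997).

\bibitem{Ka} Y. Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997).

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

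\bibitem{La} A. Lamari, \emph{Le c\^one k\"ahl\'erien d'une surface}, J. Math. Pures Appl. 78 (1999).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Liu} J. Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the J-equation}, arXiv:2609.14713.

\bibitem{Po} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem{R} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).

\bibitem{SS} P. Sivaram, Z. Sj\"ostr\"om Dyrefelt, \emph{Finiteness and rigidity of optimal destabilizing subvarieties for the J-equation}, arXiv:2608.31122.

\bibitem{Vu} D.-V. Vu, \emph{Big and nef cohomology classes on compact K\"ahler spaces}, arXiv:2609.07489.

\end{thebibliography}

\end{document}
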